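\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newcommand\A{\mathcal A}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\N{\mathbb N}
\newcommand\In{\operatorname{In}}

\begin{document}

\title[Covering spaces of real arrangement complements]
{The covering spaces of the complement of a finite family of linear
subspaces in a real vector space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every finite connected complex is a homotopy retract of a covering space
of the complement of an arrangement of real linear subspaces of
codimension two. In particular, the fundamental group of one such
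complement contains every finitely presented group. A relation among cup
products shows that the covering cannot be omitted.
\end{abstract}

\subjclass[2020]{52C35, 55P15; 20F55, 20F10}
\keywords{subspace arrangement, fundamental group, covering space,
Coxeter group, cohomology ring}

\maketitle

\section{Introduction}

Let $V$ be a finite dimensional real vector space. An \emph{arrangement}
in $V$ is a finite set $\A$ of proper linear subspaces. We write
$M(\A)=V\setminus\bigcup\A$ for its complement and $Q$ for the poset of
intersections of members of $\A$, with $V$ included.

The stable topology of $M(\A)$ is well understood. Goresky and MacPherson
computed the homology from $Q$ and the dimensions of its elements
\cite{GM}, and Ziegler and \v Zivaljevi\'c did the same for the stable
homotopy type \cite{ZZ}. Up to a shift in dimension, every finite complex
occurs as a stable wedge summand of a complement. For complex
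arrangements the same data determine the cohomology ring
\cite{DCP,Yuz,DGM,dLS}, and Schultz extended this to arrangements in
complex projective space \cite{Sch}. Over the reals the ring is not
combinatorial \cite{Zie}, and an example in \cite[\S5]{Sch} shows that the
projective product formula breaks down.

These results do not tell us which spaces can be found in $M(\A)$ before
suspension. The question already arises for the fundamental group, to
which only subspaces of codimension two contribute. The standard families
give very tame answers. Coordinate arrangements of codimension two have
aspherical complements, whose groups are commutator subgroups of
right-angled Coxeter groups \cite{Dav,Uma,BP}. Khovanov proved
asphericity for the arrangement of all triple diagonals \cite{Kho}; see
\cite{Tri,Diag} for recent work on diagonal arrangements. For complex
hyperplane arrangements, Falk and Randell asked whether the group is
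always torsion-free \cite[Problem~2.3]{FR}. For graphic arrangements it is
now known to be torsion-free and residually finite \cite{Graph}.

We will show that no tameness of this kind holds for real arrangements,
not even for those made of intersections of the hyperplanes $x_i=x_j$.

\begin{nota}
Throughout, $K$ is a connected simplicial complex with vertex set $\Z/m$
which is not a simplex. We assume that $K$ is \emph{flag}: a set of
vertices is a face as soon as any two of its elements form an edge. The
empty set counts as a face. Note that $m\ge3$.
\end{nota}

\begin{defn}\label{def:AK}
For distinct vertices $i$, $j$ which do not form an edge of $K$ we put
\[
 A_{ij}=\{x\in\R^m\colon x_i=x_{i+1},\ x_j=x_{j+1}\}.
\]
We denote by $\A_K$ the arrangement of all these subspaces.
\end{defn}

Our main result, Theorem~\ref{thm:main}, is that $M(\A_K)$ has a regular
covering space $\widetilde M$ with
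\begin{equation}\label{eq:main}
 \widetilde M\simeq\bigvee_{\N}|K|.
\end{equation}
Every finite connected CW complex $X$ is homotopy equivalent to some
$|K|$. Thus $X$ itself, without any suspension, is a homotopy retract of a
covering space of an arrangement complement. The group $\pi_1(X)$ is a
subgroup of $\pi_1(M(\A_K))$, and each higher homotopy group of $X$ is a
direct summand of that of $M(\A_K)$. In particular the fundamental group
of a real arrangement can have torsion, can fail to be residually finite,
and can have an unsolvable word problem.

The proof views $M(\A_K)$ as a generic hyperplane section of the
aspherical complement of a coordinate arrangement. The hyperplane misses
exactly two orthants, and each of them leaves a hole bounded by a copy of
$K$. To see that these copies survive in a covering space, we assemble
that space one chamber at a time. This technique is due to Davis
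\cite{Dav83,Dav}. The closest earlier results are those of Bestvina and
Brady, whose level sets in the cube complex of a right-angled Artin group
are wedges of copies of the defining complex \cite[Thm.~8.6]{BB}, and of
Leary, whose generalized Bestvina--Brady groups contain the fundamental
group of that complex \cite{Lea}. They suggested our construction. What we
add is that the phenomenon is realized by linear subspaces.

One might hope to find $X$ as a retract of a complement itself. In the
last two sections we show that this is impossible in general. The cup
product of every real arrangement satisfies a triangularity condition
(Theorem~\ref{thm:squares}), which excludes $\R P^2$ and $\C P^2$.

The subspaces of $\A_K$ usually have intersections of odd codimension, and
we have no complex counterpart of the construction. In particular we do
not answer the question of Falk and Randell.

\section{The cubical model of the complement}\label{sec:model}

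In this section we replace $M(\A_K)$ by a part of a cube complex.

\begin{defn}
We define subsets of $\R^m$ by
\begin{align*}
 U_K&=\bigl\{y\colon \{i\colon y_i=0\}\in K\bigr\},\\
 R_K&=\bigl\{y\in[-1,1]^m\colon\{i\colon |y_i|<1\}\in K\bigr\},\\
 H&=\bigl\{y\colon \textstyle\sum_i y_i=0\bigr\},\\
 O&=\bigl\{y\colon \min\nolimits_i y_i<0<\max\nolimits_i y_i\bigr\}.
\end{align*}
\end{defn}

Since $K$ is flag, $U_K$ is the complement of the coordinate subspaces
$\{y_i=y_j=0\}$, where $\{i,j\}$ runs through the non-edges of $K$. It
contains $R_K$, the real moment-angle complex of $K$.

The formula $y_i=x_{i+1}-x_i$ defines a linear surjection $\R^m\to H$
whose kernel is the diagonal line. Any $m-1$ of the $y_i$ are linearly
independent. So each $A_{ij}$ has codimension two, and
\begin{equation}\label{eq:section}
 M(\A_K)\cong (U_K\cap H)\times\R.
\end{equation}
Because $K$ is not a simplex, $0\notin U_K$. Hence $U_K\cap H\subset O$.

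\begin{prop}\label{prop:model}
The inclusions
\[
 U_K\cap H\longrightarrow U_K\cap O\longleftarrow R_K\cap O
 \qquad\text{and}\qquad R_K\longrightarrow U_K
\]
are homotopy equivalences.
\end{prop}

\begin{proof}
Write $y\in O$ as $y^+-y^-$, where $y^+$ and $y^-$ have non-negative
coordinates and disjoint supports. Let $a^\pm>0$ be the sum of the
coordinates of $y^\pm$. The vector
\[
 r(y)=\frac{2\,(a^-y^+-a^+y^-)}{a^++a^-}
\]
lies in $H$, has the same signs as $y$, and equals $y$ if $y\in H$. Moving
along the segment from $y$ to $r(y)$ therefore retracts $U_K\cap O$ onto
$U_K\cap H$.

Now let $s\in\{-1,0,1\}^m$ be a sign vector whose zero set is a face of
$K$, and put
\[
 O_s=\{y\colon s_iy_i>0\text{ whenever }s_i\ne0\}.
\]
These sets are convex and open, and they cover $U_K$. Those for which $s$
has entries of both signs cover $U_K\cap O$. In either cover, the
intersection of two members is empty or is again a member.

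The set $O_s\cap R_K$ is contractible as well. Indeed, moving each
coordinate $y_i$ with $s_i\neq0$ linearly to $s_i$ does not enlarge
$\{i\colon|y_i|<1\}$. This retracts $O_s\cap R_K$ onto the face of the
cube on which $y_i=s_i$ for all such $i$.

A map which is a weak equivalence over each member of an open cover of
this kind is a weak equivalence \cite[Thm.~6]{McC}. This applies to the
two remaining inclusions, and all spaces involved have the homotopy type
of CW complexes.
\end{proof}

It will be convenient to close up the model.

\begin{prop}\label{prop:closed}
Let $R_K^\circ=\{y\in R_K\colon \min_i y_i\le0\le\max_i y_i\}$. The
inclusion $R_K\cap O\to R_K^\circ$ is a homotopy equivalence.
\end{prop}

\begin{proof}
Put $e=(1,\dots,1)$. As $K$ is not a simplex, $R_K$ is the union of the
closed sets $\{\max_i y_i=1\}$ and $\{\min_i y_i=-1\}$. Let $Y$ be their
intersection. On $R_K\setminus\{e,-e\}$ we define
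\[
 \rho(y)=\begin{cases}
 e+\dfrac{2(y-e)}{1-\min_i y_i},&\max_i y_i=1,\\[2ex]
 -e+\dfrac{2(y+e)}{1+\max_i y_i},&\min_i y_i=-1.
 \end{cases}
\]
Both formulas are the identity on $Y$, and both take values in $Y$. The
segment from $y$ to $\rho(y)$ lies in the smallest closed face of the cube
that contains $y$. Along it the minimum of the coordinates does not
increase and the maximum does not decrease. Hence $Y$ is a deformation
retract of both $R_K\cap O$ and $R_K^\circ$.
\end{proof}

\section{The reflection group and the wedge decomposition of the
covering space}\label{sec:wedge}

We recall the description of the universal cover of $R_K$ by chambers
\cite[\S1.2, Ch.~5]{Dav}, and then remove the interiors of some of them.

\begin{defn}
We define the \emph{chamber}, its \emph{mirrors} and its \emph{boundary}
by
\[
 C=R_K\cap[0,1]^m,\qquad C_i=C\cap\{y_i=0\},\qquad
 \partial C=\bigcup_i C_i .
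\]
For a face $\sigma$ of $K$ we put $C^\sigma=\bigcup_{i\in\sigma}C_i$.
\end{defn}

\begin{lem}\label{lem:chamber}
The chamber $C$ is contractible, $\partial C$ is homeomorphic to $|K|$,
and $C^\sigma$ is contractible for every non-empty face $\sigma$.
\end{lem}

\begin{proof}
In the coordinates $t_i=1-y_i$, the chamber consists of those
$t\in[0,1]^m$ whose support is a face of $K$. It is star-shaped about
$t=0$. Its boundary is given by $\max_i t_i=1$, and $t\mapsto t/\sum_i
t_i$ maps the boundary homeomorphically onto $|K|$. Shrinking the
coordinates outside $\sigma$ to zero retracts $C^\sigma$ onto
$\{t\in[0,1]^\sigma\colon\max_i t_i=1\}$, which is homeomorphic to a
simplex.
\end{proof}

\begin{defn}
Let $W$ be the right-angled Coxeter group
\[
 W=\bigl\langle\, g_i,\ i\in\Z/m \bigm| g_i^2=1,\
 g_ig_j=g_jg_i\text{ for }\{i,j\}\in K\,\bigr\rangle .
\]
Let $\varepsilon\colon W\to\{\pm1\}^m$ send $g_i$ to the sign change of
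the $i$-th coordinate. Its kernel is the commutator subgroup $W'$. For
$y\in C$ let $W_y$ be the subgroup generated by the $g_i$ with $y_i=0$.
We define
\[
 \Sigma=(W\times C)/{\sim},\qquad (g,y)\sim(h,y)\iff g^{-1}h\in W_y,
\]
and we write $gC$ for the image of $\{g\}\times C$.
\end{defn}

The zero set of a point $y\in C$ is a face of $K$, so the generators of
$W_y$ commute. Hence $\varepsilon$ maps $W_y$ isomorphically onto the
stabilizer of $y$ in $\{\pm1\}^m$. It follows that $W'$ acts freely and
properly on the locally finite complex $\Sigma$, and that
\[
 p\colon\Sigma\to R_K,\qquad [g,y]\mapsto\varepsilon(g)y
\]
is a regular covering with group $W'$.

Let $\ell$ be the word length on $W$, and put
$\In(w)=\{i\colon \ell(wg_i)<\ell(w)\}$. We need two standard facts on
Coxeter groups \cite[\S4.3, Lemma~4.7.2]{Dav}.
\begin{enumerate}
\item The $g_i$ with $i\in\In(w)$ generate a finite group.
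\item If $\sigma\cap\In(w)=\emptyset$, then $w$ is strictly shorter than
every other element of the coset $w\langle g_i\colon i\in\sigma\rangle$.
\end{enumerate}
The two generators belonging to a non-edge generate an infinite dihedral
group, and $K$ is flag. So (1) says that $\In(w)$ is a face of $K$. This
face is non-empty for $w\ne1$.

\begin{prop}\label{prop:wedge}
For every subset $S$ of $W$, the space
\[
 Z_S=\Sigma\setminus\bigcup_{g\in S}g(C\setminus\partial C)
\]
is homotopy equivalent to $\bigvee_{g\in S}|K|$.
\end{prop}

\begin{proof}
Enumerate $W$ as $w_1=1,w_2,\dots$ in order of non-decreasing length. We
claim that for $n\ge2$
\begin{equation}\label{eq:attach}
 w_nC\cap\bigcup_{k<n}w_kC=w_nC^{\In(w_n)}.
\end{equation}
The point $[w_n,y]$ lies in $w_kC$ exactly when $w_k\in w_nW_y$. If
$y_i=0$ for some $i\in\In(w_n)$, then this coset contains the shorter
element $w_ng_i$. Otherwise all its other elements are longer than $w_n$,
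by (2). This proves the claim.

Put $B_n=w_n\partial C$ if $w_n\in S$, and $B_n=w_nC$ if $w_n\notin S$.
Distinct chambers meet only in their boundaries. Therefore $Z_S$ is the
union of the connected subcomplexes $B_n$, and by \eqref{eq:attach} the
complex $B_n$ meets $B_1\cup\dots\cup B_{n-1}$ in
$D_n=w_nC^{\In(w_n)}$. By Lemma~\ref{lem:chamber}, $D_n$ is contractible.

Put $T_1=B_1$, and suppose that we have a homotopy equivalence
\[
 \varphi_{n-1}\colon B_1\cup\dots\cup B_{n-1}\to T_{n-1}.
\]
It extends to a homotopy equivalence from $B_1\cup\dots\cup B_n$ to the
space obtained by attaching $B_n$ to $T_{n-1}$ along
$\varphi_{n-1}|_{D_n}$. This attaching map is null-homotopic. So that
space is homotopy equivalent, relative to $T_{n-1}$, to
\[
 T_n=T_{n-1}\vee(B_n/D_n).
\]
We obtain a homotopy equivalence $\varphi_n$ which extends
$\varphi_{n-1}$.

The union of the $\varphi_n$ is a weak equivalence by compactness, and
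hence a homotopy equivalence. Finally $B_n/D_n\simeq B_n$, and $B_n$ is
homeomorphic to $|K|$ for $w_n\in S$ and contractible otherwise.
\end{proof}

\begin{rem}\label{rem:davis}
The case $S=\emptyset$ is Davis's theorem that $\Sigma$ is contractible.
Thus $R_K$ and $U_K$ are aspherical with fundamental group $W'$. This
group is torsion-free, because it acts freely on a finite dimensional
contractible complex. It is residually finite, because finitely generated
Coxeter groups are linear.
\end{rem}

\section{The main theorem}\label{sec:main}

\begin{thm}\label{thm:main}
Let $X$ be a finite connected CW complex. There is an arrangement $\A$ of
linear subspaces of codimension two in some $\R^m$, each of the form
$\{x_i=x_j,\ x_k=x_l\}$, such that $M(\A)$ has a regular covering space
which is homotopy equivalent to a wedge of countably infinitely many
copies of $X$.

One can take $\A=\A_K$ for any connected flag complex $K$, other than a
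simplex, with $|K|\simeq X$. The group of deck transformations is then
$W'$.
\end{thm}

\begin{proof}
The space $X$ is homotopy equivalent to a finite simplicial complex of
positive dimension. The barycentric subdivision of that complex is flag
and is not a simplex, so a suitable $K$ exists.

Let $\widetilde U$ be the universal cover of $U_K$, and let $\widetilde M$
be its pullback to $M(\A_K)$ by means of \eqref{eq:section}. By
Proposition~\ref{prop:model} and Remark~\ref{rem:davis}, the restriction
of $\widetilde U$ to $R_K$ is $p\colon\Sigma\to R_K$. The inclusions
\[
 U_K\cap H\longrightarrow U_K\cap O\longleftarrow R_K\cap O
 \longrightarrow R_K^\circ
\]
are homotopy equivalences between subspaces of $U_K$, by
Propositions~\ref{prop:model} and~\ref{prop:closed}. They lift to homotopy
equivalences between the preimages in $\widetilde U$. Therefore
$\widetilde M\simeq p^{-1}(R_K^\circ)$.

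The set $R_K\setminus R_K^\circ$ consists of the points of $R_K$ whose
coordinates are all positive or all negative. It is thus the union of
$C\setminus\partial C$ and its negative. Hence
\[
 p^{-1}(R_K^\circ)=Z_S,\qquad
 S=\varepsilon^{-1}\{(1,\dots,1),(-1,\dots,-1)\}.
\]
Since $K$ has a non-edge, $W$ is infinite, and so is $S$, which contains
the finite index subgroup $W'$. Now \eqref{eq:main} follows from
Proposition~\ref{prop:wedge}. In particular $\widetilde M$ is connected,
so it is a regular covering with group $W'$.
\end{proof}

\begin{cor}\label{cor:groups}
Let $M=M(\A_K)$ with $|K|\simeq X$. There is an exact sequence
\[
 1\longrightarrow \mathop{\ast}_{\N}\pi_1(X)\longrightarrow\pi_1(M)
 \longrightarrow W'\longrightarrow1 ,
\]
and $\pi_k(X)$ is a direct summand of $\pi_k(M)$ for all $k\ge2$. If $X$
is simply connected, then the universal cover of $M$ is homotopy
equivalent to $\bigvee_\N X$.
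\end{cor}

\begin{proof}
The sequence is that of the covering. The covering induces isomorphisms on
higher homotopy groups, and $X$ is a retract of $\bigvee_\N X$.
\end{proof}

\begin{cor}\label{cor:universal}
There is a single arrangement of real linear subspaces of codimension two
such that the fundamental group of its complement contains a copy of every
finitely presented group.
\end{cor}

\begin{proof}
By Higman's embedding theorem there is a finitely presented group which
contains all finitely presented groups \cite{Hig},
\cite[Ch.~IV.7]{LS}. Apply Corollary~\ref{cor:groups} to its presentation
complex.
\end{proof}

\begin{cor}
No algorithm decides, given $K$, whether $\pi_1(M(\A_K))$ is torsion-free.
The same holds for residual finiteness.
\end{cor}

\begin{proof}
Fix a finitely presented group $B$ which has torsion and is not residually
finite. The construction of Adian and Rabin \cite[Ch.~IV.4]{LS} gives a
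recursive sequence of finite presentations of groups $P_n$ such that each
$P_n$ is either trivial or contains $B$, and such that no algorithm
decides which case occurs. From the presentation one can compute a complex
$K$ with fundamental group $P_n$. By Corollary~\ref{cor:groups}, the group
$\pi_1(M(\A_K))$ is $W'$ in the first case and contains $B$ in the second.
Now use Remark~\ref{rem:davis}.
\end{proof}

\begin{rem}
The intersection of $M(\A_K)$ with the unit sphere is a deformation
retract of $M(\A_K)$. It is also a double cover of the complement of the
projective arrangement $P\A_K$ in $\R P^{m-1}$. So $\bigvee_\N X$ is, up
to homotopy, also a covering space of the complement of a real projective
arrangement, and Corollary~\ref{cor:universal} holds for projective
arrangements too.
\end{rem}

\begin{rem}
The hyperplane $H$ contains no non-zero coordinate subspace, so it is
generic for the coordinate arrangement. Since $U_K$ is aspherical,
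$\widetilde M$ is the homotopy fibre of the inclusion $U_K\cap H\to U_K$.
For complex hyperplane arrangements the Lefschetz theorem makes the
corresponding fibre highly connected when the rank is large. For real
subspace arrangements we see that it can be a wedge of copies of any
finite connected complex.
\end{rem}

\begin{rem}
For a concrete example, let $K$ be the barycentric subdivision of the
six-vertex triangulation of $\R P^2$. It has $31$ vertices and $90$ edges.
Then $\A_K$ consists of $375$ subspaces of $\R^{31}$, and the fundamental
group of its complement has elements of order two.
\end{rem}

\section{Sweeping with a hyperplane}\label{sec:sweep}

We turn to the restrictions which hold for the complement itself. From now
on $\A$ is any finite set of proper \emph{affine} subspaces of $V$, and
$Q$ is the set of its non-empty intersections, with $V$ included. We write
$M=M(\A)$ and $n=\dim V$. Cohomology has coefficients in a fixed
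commutative ring.

\begin{nota}
For $u\in Q$ we denote by $M_u$ the complement of
$\{A\in\A\colon A\supset u\}$. The set of points which belong to $Q$ is
denoted by $P$. A linear form $\lambda$ on $V$ is called \emph{generic} if
it is injective on $P$ and non-constant on every $u\in Q$ of positive
dimension.
\end{nota}

\begin{lem}\label{lem:flow}
If $\lambda$ is generic, there is a bounded smooth vector field $\xi$ on
$V\setminus P$ which satisfies $\lambda(\xi)=1$ and is tangent to every
$u\in Q$ of positive dimension.
\end{lem}

\begin{proof}
For each such $u$ choose a vector $\xi_u$ parallel to $u$ with
$\lambda(\xi_u)=1$. A point $x\notin P$ has a neighbourhood which meets
only those elements of $Q$ that contain $x$. If $u$ is the smallest of
these, then $\xi_u$ is parallel to all of them. Patch these constant
fields together with a partition of unity.
\end{proof}

The next proposition is implicit in \cite{GM,ZZ}. We include a proof.

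\begin{prop}\label{prop:local}
The cohomology $H^*(M)$ is the sum of the images of the restriction maps
$H^*(M_u)\to H^*(M)$, $u\in Q$.
\end{prop}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $L$ be the sum
of the images. Choose a generic $\lambda$, and write
$M^t=M\cap\{\lambda<t\}$ and $M_u^t=M_u\cap\{\lambda<t\}$. We show that
$L\to H^*(M^t)$ is surjective for all $t\notin\lambda(P)$. This suffices,
since for large $t$ the flow of $\xi$ shows that $M^t\to M$ is a homotopy
equivalence.

First let $t$ be smaller than all elements of $\lambda(P)$, and let
$E=\{\lambda=t-1\}$. The flow identifies $M^t$ with $(M\cap E)\times\R$.
The arrangement induced in $E$ has the intersections $u\cap E$ with
$\dim u>0$. The complement of its members which contain $u\cap E$ is
$M_u\cap E$. Translation along $u$ shows that this is a deformation
retract of $M_u$. So the assertion for $t$ follows from the induction
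hypothesis.

Now assume the assertion for $t$. Let $t'>t$, $t'\notin\lambda(P)$, be
such that the slab $B=\{t\le\lambda<t'\}$ contains exactly one point
$q\in P$. Poincar\'e duality identifies the restriction map
\begin{equation}\label{eq:excision}
 H^k(M_q^{t'},M_q^t)\longrightarrow H^k(M^{t'},M^t)
\end{equation}
with the restriction map in Borel--Moore homology
\[
 H^{BM}_{n-k}(M_q\cap B)\longrightarrow H^{BM}_{n-k}(M\cap B).
\]
The difference $(M_q\setminus M)\cap B$ lies in the union of those
$A\in\A$ which do not contain $q$. The flow therefore identifies it with a
product of a space and the half-open interval $[t,t')$, and its
Borel--Moore homology vanishes. Hence \eqref{eq:excision} is an
isomorphism.

Contracting radially towards $q$ shows that $M_q^{t'}\to M_q$ is a
homotopy equivalence. It follows that every class on $M^{t'}$ which
vanishes on $M^t$ is the restriction of a class on $M_q$. Together with
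the assertion for $t$, this gives the assertion for $t'$.
\end{proof}

\begin{prop}\label{prop:halves}
Suppose that $n>0$, that $\A$ is linear and that $\bigcap\A=0$. Let
$L'\subset H^*(M)$ be the sum of the images of the $H^*(M_u)$ with
$u\ne0$. Then $M$ is the union of two open sets $M_+$ and $M_-$ such that
both maps $L'\to H^*(M_\pm)$ are surjective.
\end{prop}

\begin{proof}
Choose a generic $\lambda$ and a Euclidean norm, and put
\[
 M_\pm=\{x\in M\colon \pm\lambda(x)>-\delta|x|\}
\]
for a small $\delta>0$. On the unit sphere consider the tangential
component $\eta=\xi-\langle\xi,x\rangle x$ of $\xi$. It is tangent to all
$u\in Q$, and
\[
 \lambda(\eta)=1-\langle\xi,x\rangle\lambda(x)
\]
is positive where $|\lambda|\le\delta$, provided that $\delta$ is small
enough. The flow of $\eta/\lambda(\eta)$ thus trivializes the arrangement
over this band of the sphere. Consequently the inclusions
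$M\cap\{\lambda=\pm1\}\to M_\pm$ are homotopy equivalences.

The arrangement induced in the hyperplane $E=\{\lambda=\pm1\}$ has the
intersections $u\cap E$ with $u\ne0$, and $M_u\cap E$ is a deformation
retract of $M_u$. The claim follows by applying
Proposition~\ref{prop:local} to this arrangement.
\end{proof}

\section{The vanishing of squares and the need for a covering}
\label{sec:squares}

The following theorem may be seen as an analogue in positive degrees of
the relation $x^2=x$ for the Heaviside functions of Varchenko and Gelfand
\cite{VG}.

\begin{thm}\label{thm:squares}
Let $M$ be the complement of an arrangement of real affine subspaces, and
let $i\ge1$. There are submodules $G_1,\dots,G_r$ with sum $H^i(M)$ which
have the following property. For all $x,x'\in G_j$ there is a class
$y\in G_1+\dots+G_{j-1}$ with
\[
 x\smile x'=x\smile y.
\]
\end{thm}

\begin{proof}
Enumerate $Q$ as $u_1=V,u_2,\dots,u_r$ in order of non-increasing
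dimension. Let $F_j$ be the sum of the images of
$H^i(M_{u_1}),\dots,H^i(M_{u_j})$ in $H^i(M)$. Then $F_1=0$, and
$F_r=H^i(M)$ by Proposition~\ref{prop:local}. We put $G_1=0$.

For $j\ge2$ let $u=u_j$, and choose the origin in $u$. Then
$M_u\cong u\times N$, where $N$ is the complement of a linear arrangement
in $V/u$ with intersection $0$. We apply Proposition~\ref{prop:halves} to
$N$. It yields a cover $N=N_+\cup N_-$ and a submodule $L'$, whose part of
degree $i$ maps into $F_{j-1}$.

Let $G$ be the kernel of $H^i(N)\to H^i(N_+)$, and let $G_j$ be its image
in $H^i(M)$. Since $L'$ maps onto $H^*(N_+)$, every class in $H^i(N)$ is
the sum of a class in $L'$ and a class in $G$. Hence $F_j=F_{j-1}+G_j$,
and by induction $F_j=G_1+\dots+G_j$.

Let $x,x'\in G$. Choose $y\in L'$ of degree $i$ with the same restriction
to $N_-$ as $x'$. Then $x$ vanishes on $N_+$ and $x'-y$ vanishes on $N_-$.
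Since these open sets cover $N$, we have $x\smile(x'-y)=0$. Pulling this
equation back to $M$ completes the proof.
\end{proof}

\begin{cor}\label{cor:squares}
Let $f\colon Y\to M$ be a map and let $i\ge1$. If $f^*\colon H^i(M)\to
H^i(Y)$ is non-zero, then its image contains a non-zero class whose square
is zero.
\end{cor}

\begin{proof}
Let $j$ be minimal with $f^*G_j\ne0$, and choose $x\in G_j$ with
$f^*x\ne0$. In the relation $x\smile x=x\smile y$ we have $f^*y=0$.
\end{proof}

\begin{cor}
Neither $\R P^2$ nor $\C P^2$ is a homotopy retract of the complement of
an arrangement of real affine subspaces. The group $\Z/2$ is not a retract
of the fundamental group of such a complement.
\end{cor}

\begin{proof}
All non-zero classes in $H^1(\R P^2;\Z/2)$ and in $H^2(\C P^2;\Z)$ have
non-zero squares. By Corollary~\ref{cor:squares}, every map from one of
these spaces to $M$ is zero on the respective group. This gives the first
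statement.

If $\Z/2$ were a retract of $\pi_1(M)$, then its inclusion would be
induced by a map $\R P^2\to M$. The retraction would define a class in
$H^1(M;\Z/2)$ with non-zero pullback to $\R P^2$, which we have just
excluded.
\end{proof}

Thus the passage to a covering space in Theorem~\ref{thm:main} is
necessary, and in Corollary~\ref{cor:universal} subgroups cannot be
replaced by retracts. For $|K|\simeq\C P^2$, the resulting map
$\C P^2\to M(\A_K)$ is split injective on all homotopy groups, although it
induces zero on second cohomology.

\end{document}
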